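\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Sharp spectral multipliers without iterated commutators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the two main spectral multiplier theorems of Chen,
Ouhabaz, Sikora and Yan for self-adjoint operators with polynomial off-diagonal
decay on spaces of homogeneous type. Both follow from one fact: conjugation by a
polynomial weight of scale $R$ changes the operator by $O(1/R)$. Iterated
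commutators, amalgam spaces and complex interpolation are not needed. The
argument also lowers the required decay from $a>[n/2]+1$ to $a>\max(1,n/2)$,
and it removes the loss of $n/(4[a])$ derivatives from the theorem based on
restriction type estimates.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Consider a self-adjoint operator $A$ on $L^2(X,\mu)$, where $(X,d,\mu)$ is a
doubling metric measure space. The spectral theorem attaches to each bounded
Borel function $F$ an operator $F(A)$ whose norm on $L^2$ is at most $\sup|F|$.
A spectral multiplier theorem says how many derivatives of $F$ make this
operator bounded on $L^p$. The Bochner--Riesz means are the usual test of
whether that number is optimal.

Sharp answers are known under Gaussian heat kernel bounds or finite propagation
speed, combined with Plancherel or restriction type estimates; see
\cite{DOS,SYY,COSY16}. Kernels with only polynomial decay were studied by
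Hebisch \cite{Heb}. Chen, Ouhabaz, Sikora and Yan \cite{COSY} showed that
polynomial decay of a single operator is enough, with no semigroup present.
Their theorems are the subject of this paper.

\subsection{The main results}
Write $V(x,r)=V_r(x)=\mu(B(x,r))$ and assume that, for some $n>0$,
\begin{equation}\label{doubling}
V(x,\lambda r)\le C\lambda^nV(x,r),\qquad x\in X,\ r>0,\ \lambda\ge1.
\end{equation}
Let $1\le p<2\le q\le\infty$, $\sigma_p=1/p-1/2$ and $\tau>0$. Two conditions
on a bounded self-adjoint operator $A$ are used in \cite{COSY}. The first is
the off-diagonal estimate
\begin{equation}\label{PVE}\tag{PVE}
\big\|P_{B(x,\tau)}V_\tau^{\sigma_p}AP_{B(y,\tau)}\big\|_{p\to2}
\le C\Big(1+\frac{d(x,y)}\tau\Big)^{-n-a},\qquad x,y\in X,
\end{equation}
where $P_\Omega$ is multiplication by $\chi_\Omega$. The second is the
restriction type estimate on a compact interval $J$: for all bounded Borel
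functions $F$ supported in $J$,
\begin{equation}\label{ST}\tag{ST}
\big\|F(A)AV_\tau^{\sigma_p}\big\|_{p\to2}\le C\|F\|_q .
\end{equation}
Assuming \eqref{PVE} with $a>\max(1,n/2)$, we prove that
\begin{equation}\label{I1}
\|F(A)A\|_{p\to p}\le C\|F\|_{H^s},\qquad s>n\sigma_p+\tfrac12 .
\end{equation}
If \eqref{ST} also holds and $F$ is supported in the interior of $J$, we prove
that
\begin{equation}\label{I2}
\|F(A)A\|_{p\to p}\le C\|F\|_{W^{s,q}},\qquad s>n\sigma_p .
\end{equation}
The precise statements are Theorems~\ref{thA} and~\ref{thB}. They contain
Theorems~3.1 and~4.1 of \cite{COSY}, where $a>[n/2]+1$ is assumed and
\eqref{I2} is obtained for $s>n\sigma_p+n/(4[a])$.

The proof of \eqref{I1} in \cite{COSY} develops the method of
\cite{JN,DN,BDN}. It bounds iterated commutators of $e^{itA}$ with distance
functions, and reaches $L^p$ through amalgam spaces and complex interpolation.
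For \eqref{I2} it adds a splitting of both $A$ and $e^{itA}$ into near and far
parts, a second interpolation, and an optimization of the splitting radius.
Commutators and amalgam blocks are also the tools of the later paper
\cite{CDFLY}. Merz \cite{Merz} has recently treated fractional Hardy operators
by the Helffer--Sj\"ostrand formula and a quantitative Jaffard lemma. That
approach allows slower decay than ours, but uses many more derivatives.

We work instead with the weight $w\approx(1+d(\cdot,o)/R)^{-\kappa}$, where
$o\in X$ and $\kappa>n/2$. Young's inequality gives
\[
w^{-1}Aw=A+E,\qquad \|E\|_{2\to2}\le C/R .
\]
A perturbation of this size keeps $e^{itA}$ bounded for $|t|\le R$, which
gives \eqref{I1}. It also changes the resolvent by at most a factor $2$ at
distance $2C/R$ from the real axis, which gives \eqref{I2}. In both cases
H\"older's inequality turns the weighted estimate into an $L^p$ estimate at the
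cost $R^{n\sigma_p}$.

The ingredients are classical. Conjugation by a weight, usually an exponential
one, is the method of Combes and Thomas \cite{CT} and Davies \cite{Da}. The
smallness of commutators with slowly varying functions underlies proofs of
Wiener's lemma for matrices \cite{Sj,FS}, and is used in this way in
\cite{Merz}. Controlling a functional calculus by square integrals of the
resolvent goes back to Kato \cite{Ka} and McIntosh \cite{Mc}; see \cite{BdL}
for strips. Localizing to large balls before applying a restriction estimate is
the argument of Fefferman and Stein \cite{Fe}, and \eqref{repro} below is a
Calder\'on reproducing formula. Our contribution is to combine these ideas by
matching the scale of a polynomial weight to the time or to the spectral scale.

\subsection{Notation and assumptions}
The space $X$ is separable, and balls are open and have finite positive
measure. By \eqref{doubling},
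\begin{equation}\label{vol}
V(y,r)\le C\big(1+d(x,y)/r\big)^nV(x,r).
\end{equation}
Replacing $d$ by $d/\tau$ changes none of the constants in the hypotheses. We
therefore take $\tau=1$ in all proofs and write $V=V_1$. In particular, no
constant below depends on $\tau$.

A function on $X$ is identified with the corresponding multiplication operator.
Operator norms are computed on the space $\D$ of $L^2$ functions with bounded
support, which is dense in $L^r$ for $1\le r\le2$. If $T=\int T_t\,dt$
converges in the operator norm of $L^2$, then
$\|T\|_{p\to p}\le\int\|T_t\|_{p\to p}\,dt$, as one sees by pairing $Tf$ with
functions in $L^2\cap L^{p'}$.

We put $\|F\|_{W^{s,q}}=\|(1-d^2/d\lambda^2)^{s/2}F\|_q$ and $H^s=W^{s,2}$.
As usual, elements of $H^s$ with $s>1/2$, and of $W^{s,\infty}$ with $s>0$,
are taken to be continuous. Let
\[
\Delta_\eps F(\lambda)=2F(\lambda)-F(\lambda+\eps)-F(\lambda-\eps).
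\]
We use the standard embedding $W^{s,q}\subset B^s_{q,\infty}$,
$1\le q\le\infty$, in the form
\begin{equation}\label{diff}
\|F\|_q+\sup_{\eps>0}\eps^{-s}\|\Delta_\eps^mF\|_q\le C\|F\|_{W^{s,q}},
\qquad m\in\mathbb N,\quad 0<s<2m;
\end{equation}
see \cite[Section 6.2]{BL}.

\section{Preliminary results}

\subsection{A weighted criterion for $L^p$ boundedness}
An \emph{$r$-net} is a maximal family $(x_i)$ of points at mutual distance at
least $r$. It is countable, and its \emph{cells}
$Q_i=B(x_i,r)\setminus\bigcup_{j<i}B(x_j,r)$ partition $X$.

For $\lambda\ge1$, a ball $B(x,\lambda r)$ contains at most $C\lambda^n$
points of the net. Indeed, for these points the balls $B(x_i,r/2)$ are disjoint
subsets of $B(x,2\lambda r)$, and by doubling each has measure at least
$c\lambda^{-n}V(x,2\lambda r)$. Summing over dyadic annuli, we get for $b>n$
\begin{equation}\label{sums}
\sum_i\Big(1+\frac{d(x,x_i)}r\Big)^{-b}\le C,\qquad
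\int_X\Big(1+\frac{d(x,y)}r\Big)^{-b}d\mu(y)\le CV(x,r).
\end{equation}

From now on $(x_i)$ is a fixed $1$-net with cells $Q_i$, and we write
$P_i=P_{Q_i}$ and $d_{ij}=d(x_i,x_j)$. Fix $\kappa$ with
$\max(1,n/2)<\kappa<a$. For $o\in X$ and $R\ge1$ define
\[
w_{o,R}=\sum_i\Big(1+\frac{d(x_i,o)}R\Big)^{-\kappa}\chi_{Q_i}.
\]
This weight takes values in $(0,1]$ and is within a factor $2^\kappa$ of
$(1+d(\cdot,o)/R)^{-\kappa}$.

\begin{lemma}\label{criterion}
Let $T$ be a bounded operator on $L^2(X)$ and let $R\ge1$. Suppose that for
every $o\in X$ the weight $w=w_{o,R}$ satisfies
\[
\|w^{-1}Twg\|_2\le M\|V^{-\sigma_p}g\|_p,\qquad g\in\D .
\]
Then $\|T\|_{p\to p}\le CMR^{n\sigma_p}$.
\end{lemma}

\begin{proof}
Take an $R$-net $(o_k)$ and split $f\in\D$ along its cells into a finite sum
$\sum_kf_k$. Put $w_k=w_{o_k,R}$ and $u_k=w_k^{-1}Tf_k$. For $x\in B(o_k,R)$
we have $w_k(x)\ge c$ and $V(o_k,R)\le CR^nV(x)$. So the hypothesis, applied
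to $g=f_k/w_k$, gives
\[
V(o_k,R)^{\sigma_p}\|u_k\|_2\le CMR^{n\sigma_p}\|f_k\|_p .
\]
Since $2\kappa>n$, \eqref{sums} gives $\sum_kw_k^2\le C$ and
$\int w_k^2\,d\mu\le CV(o_k,R)$. By H\"older's inequality in $k$,
\[
|Tf|^p=\Big|\sum_kw_ku_k\Big|^p
\le\Big(\sum_kw_k^2\Big)^{p-1}\sum_kw_k^{2-p}|u_k|^p
\le C\sum_kw_k^{2-p}|u_k|^p .
\]
Now integrate and use H\"older's inequality on $X$. As $1-p/2=p\sigma_p$,
\[
\|Tf\|_p^p\le C\sum_kV(o_k,R)^{p\sigma_p}\|u_k\|_2^p
\le C\big(MR^{n\sigma_p}\big)^p\|f\|_p^p .\qedhere
\]
\end{proof}

\subsection{Conjugating an operator with polynomial decay}

\begin{lemma}\label{conj}
Let $A$ be a bounded self-adjoint operator satisfying \eqref{PVE} with
$\tau=1$ and $a>\max(1,n/2)$. There is a constant $C_0$ such that
\begin{equation}\label{Abound}
\|A\|_{2\to2}+\|AV^{\sigma_p}\|_{p\to2}\le C_0,
\end{equation}
and such that for each $w=w_{o,R}$ there is an operator $E$ on $L^2(X)$ with
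\begin{equation}\label{Ebound}
Aw=w(A+E),\qquad \|E\|_{2\to2}+\|EV^{\sigma_p}\|_{p\to2}\le C_0/R .
\end{equation}
\end{lemma}

\begin{proof}
On $Q_i$ the function $V$ is comparable to $V(x_i)$, and
$\|P_jf\|_p\le V(x_j)^{\sigma_p}\|f\|_2$. Hence \eqref{PVE} gives
\[
\|P_iAV^{\sigma_p}P_j\|_{p\to2}+\|P_iAP_j\|_{2\to2}
\le C\Big(\frac{V(x_j)}{V(x_i)}\Big)^{\sigma_p}(1+d_{ij})^{-n-a}.
\]
For the first norm we bound the ratio of volumes by \eqref{vol}. The second
norm is symmetric in $i$ and $j$ because $A=A^*$, so there we may assume that
the ratio is at most $1$. Thus, with $\sigma_2=0$,
\begin{equation}\label{block}
\|P_iAV^{\sigma_r}P_j\|_{r\to2}\le C(1+d_{ij})^{-n(1-\sigma_r)-a},
\qquad r\in\{p,2\}.
\end{equation}

Define $E=w^{-1}Aw-A$ on $\D$. Since $w$ is constant on cells,
\[
P_iEP_j=\Big(\frac{w(x_j)}{w(x_i)}-1\Big)P_iAP_j .
\]
By the triangle inequality, $w(x_j)/w(x_i)$ and its reciprocal are at most
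$(1+d_{ij}/R)^\kappa$. Since $t\mapsto(1+t)^\kappa-1$ is convex and vanishes
at $0$,
\begin{equation}\label{ratio}
\Big|\frac{w(x_j)}{w(x_i)}-1\Big|\le\Big(1+\frac{d_{ij}}R\Big)^\kappa-1
\le\frac{(1+d_{ij})^\kappa}R .
\end{equation}

Let $S$ be either $A$ or $RE$, and let $r\in\{p,2\}$. Take $f\in\D$ with
$\|f\|_r=1$ and put $c_j=\|P_jf\|_r$. By \eqref{block} and \eqref{ratio},
\[
\|P_iSV^{\sigma_r}f\|_2\le C\sum_jk_{ij}^{1-\sigma_r}c_j,
\qquad k_{ij}=(1+d_{ij})^{-n-(a-\kappa)}.
\]
The matrix $(k_{ij})$ has bounded row and column sums by \eqref{sums}, and we
finish as in Young's inequality. H\"older's inequality with
$1/2+1/r'+\sigma_r=1$ gives
\[
\sum_jk_{ij}^{1-\sigma_r}c_j
\le\Big(\sum_jk_{ij}c_j^r\Big)^{1/2}\Big(\sum_jk_{ij}\Big)^{1/r'}
\Big(\sum_jc_j^r\Big)^{\sigma_r}
\le C\Big(\sum_jk_{ij}c_j^r\Big)^{1/2}.
\]
Squaring and summing over $i$, we get $\|SV^{\sigma_r}f\|_2\le C$. This proves
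all four norm bounds. In particular $E$ extends to $L^2$, and the identity
$Aw=w(A+E)$ extends by continuity.
\end{proof}

We write $A_w=A+E$, so that $Aw=wA_w$.

\section{Spectral multipliers via polynomial off-diagonal decay}

\begin{theorem}\label{thA}
Let $1\le p<2$, and let $A$ be a bounded self-adjoint operator satisfying
\eqref{PVE} for some $\tau>0$ and $a>\max(1,n/2)$. If $s>n\sigma_p+1/2$, then
for every $F\in H^s(\R)$
\[
\|F(A)A\|_{p\to p}\le C\|F\|_{H^s}.
\]
If moreover $A\ge0$ and $\supp F\subset[-1,1]$, then
\[
\|F(-\log A)\|_{p\to p}\le C\|F\|_{H^s}.
\]
The constants are independent of $F$ and $\tau$.
\end{theorem}

\subsection{An estimate for the unitary group}
For $a>[n/2]+1$ the next statement is \cite[Theorem 3.4]{COSY}.

\begin{theorem}\label{group}
For $A$ as in Theorem~\ref{thA} and all $t\in\R$,
\[
\|e^{itA}A\|_{p\to p}\le C(1+|t|)^{n\sigma_p}.
\]
\end{theorem}

\begin{proof}
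Take $R=1+|t|$ and $w=w_{o,R}$. From $Aw=wA_w$ and the exponential series we
get $w^{-1}e^{itA}Aw=e^{itA_w}A_w$. Since $A$ is self-adjoint, the function
$v(\theta)=e^{i\theta A_w}h$, $h\in L^2$, satisfies
\[
\Big|\frac d{d\theta}\|v\|_2^2\Big|
=2\big|\operatorname{Re}\langle iEv,v\rangle\big|\le\frac{2C_0}R\|v\|_2^2 .
\]
Hence $\|e^{itA_w}\|_{2\to2}\le e^{C_0}$, and by Lemma~\ref{conj}
\[
\|w^{-1}e^{itA}Awg\|_2\le e^{C_0}\|(A+E)g\|_2
\le2C_0e^{C_0}\|V^{-\sigma_p}g\|_p .
\]
Now apply Lemma~\ref{criterion}.
\end{proof}

\subsection{Proof of Theorem~\ref{thA}}
This last step is standard and is the same as in \cite{COSY}. By Fourier
inversion, Theorem~\ref{group} and the Cauchy--Schwarz inequality,
\[
\|F(A)A\|_{p\to p}\le C\int_\R|\widehat F(t)|(1+|t|)^{n\sigma_p}\,dt
\le C\|F\|_{H^s}.
\]
For the second assertion put $G(\lambda)=\lambda^{-1}F(-\log\lambda)$ on
$[1/e,e]$ and $G=0$ elsewhere. Then $F(-\log A)=G(A)A$, and
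$\|G\|_{H^s}\le C\|F\|_{H^s}$ because the change of variable is a smooth
diffeomorphism near $[1/e,e]$. \qed

\section{Sharp spectral multipliers via restriction type estimates}

\begin{theorem}\label{thB}
Let $1\le p<2\le q\le\infty$. Let $A$ be a bounded self-adjoint operator which,
for some $\tau>0$, satisfies \eqref{PVE} with $a>\max(1,n/2)$ and \eqref{ST}
on $J=[b_1,b_2]$. Let $\gamma>0$ and $s>n\sigma_p$. Then every bounded Borel
function $F\in W^{s,q}(\R)$ supported in $[b_1+\gamma,b_2-\gamma]$ satisfies
\[
\|F(A)A\|_{p\to p}\le C\|F\|_{W^{s,q}}.
\]
The constant may depend on $J$ and $\gamma$, but not on $F$ or $\tau$.
\end{theorem}

\begin{remark}\label{qinfty}
By \eqref{Abound}, condition \eqref{ST} with the supremum norm holds on every
interval. So \eqref{PVE} alone gives
$\|F(A)A\|_{p\to p}\le C\|F\|_{W^{s,\infty}}$ for $s>n\sigma_p$. No support
condition is needed here, since $F$ can be cut off smoothly outside
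$[-C_0,C_0]$.
\end{remark}

\begin{remark}
The threshold $n\sigma_p$ cannot be lowered in general. Take $A=e^{\Delta}$ on
$\R^n$, with $n\ge2$, $q=2$ and $1\le p\le2(n+1)/(n+3)$. The Stein--Tomas
theorem gives \eqref{ST} on compact subintervals of $(0,1)$. The
Bochner--Riesz multiplier of order $n\sigma_p-1/2$ is locally in $H^s$ for all
$s<n\sigma_p$, and it is well known to be unbounded on $L^p$.
\end{remark}

We first estimate multipliers which are Poisson integrals. Let
$\Pi_\eps(\lambda)=\pi^{-1}\eps/(\lambda^2+\eps^2)$.

\begin{proposition}\label{poisson}
Let $A$ be as in Lemma~\ref{conj}. For $\eps>0$ and a bounded Borel function
$G$ on $\R$, put $H=(\Pi_\eps*|G|^2)^{1/2}$. Then
\[
\|(\Pi_\eps*G)(A)A\|_{p\to p}\le C\Big(1+\frac1\eps\Big)^{n\sigma_p}
\Big[\|H(A)AV^{\sigma_p}\|_{p\to2}+\min(\eps,1)\|H\|_\infty\Big].
\]
\end{proposition}

\begin{proof}
Take $R=1+2C_0/\eps$ and $w=w_{o,R}$, so that $\|E\|_{2\to2}\le\eps/2$. For
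$z=\lambda+i\eps$ with $\lambda\in\R$ we have
\[
z-A_w=(z-A)\big(I-(z-A)^{-1}E\big),\qquad \|(z-A)^{-1}E\|_{2\to2}\le\tfrac12,
\]
and likewise for $A_w^*=A+E^*$. So $z-A_w$ and $z-A_w^*$ are invertible, and
for $h\in L^2$
\begin{equation}\label{res}
\max\big(\|(z-A_w)^{-1}h\|_2,\ \|(z-A_w^*)^{-1}h\|_2\big)\le2\|(z-A)^{-1}h\|_2 .
\end{equation}
By the definition of $\Pi_\eps$,
\begin{equation}\label{PA}
(\Pi_\eps*G)(A)
=\frac\eps\pi\int_\R G(\lambda)(\bar z-A)^{-1}(z-A)^{-1}\,d\lambda .
\end{equation}
Let $S$ be the same integral with $A_w$ in place of $A$. Both integrals
converge in norm, because $A$ and $A_w$ are bounded. From $Aw=wA_w$ we get
$(\zeta-A)^{-1}w=w(\zeta-A_w)^{-1}$ for $\zeta=z,\bar z$, and hence
$(\Pi_\eps*G)(A)w=wS$. By \eqref{res}, for $h,h'\in L^2$,
\begin{align*}
|\langle Sh,h'\rangle|
&=\frac\eps\pi\Big|\int_\R G(\lambda)
\big\langle(z-A_w)^{-1}h,(z-A_w^*)^{-1}h'\big\rangle\,d\lambda\Big|\\
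&\le\frac{4\eps}\pi\int_\R|G(\lambda)|\,\|(z-A)^{-1}h\|_2\,
\|(z-A)^{-1}h'\|_2\,d\lambda\\
&\le4\|H(A)h\|_2\|h'\|_2 .
\end{align*}
The last step is the Cauchy--Schwarz inequality in $\lambda$, followed by
\eqref{PA} with $G$ replaced by $|G|^2$ and by $1$. Consequently, for
$g\in\D$,
\begin{align*}
\|w^{-1}(\Pi_\eps*G)(A)Awg\|_2&=\|SA_wg\|_2\le4\|H(A)(A+E)g\|_2\\
&\le4\Big[\|H(A)AV^{\sigma_p}\|_{p\to2}+\frac{C_0}R\|H\|_\infty\Big]
\|V^{-\sigma_p}g\|_p .
\end{align*}
Since $C_0/R\le\min(\eps/2,C_0)$, Lemma~\ref{criterion} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thB}]
Fix an integer $m>s/2$ and put $\eps_0=\gamma/(4m)$. By \eqref{diff}, it is
enough to show that
\begin{equation}\label{besov}
\|F(A)A\|_{p\to p}\le C\|F\|_q
+C\int_0^{\eps_0}\eps^{-n\sigma_p}\|\Delta_\eps^mF\|_q\,\frac{d\eps}\eps .
\end{equation}

Suppose first that $F$ is smooth and supported in
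$[b_1+\gamma/2,b_2-\gamma/2]$. Put $G_\eps=\Delta_\eps^mF$. The Fourier
transform of $\Pi_\eps*G_\eps$ is $\phi(\eps|\xi|)\widehat F(\xi)$, where
$\phi(t)=e^{-t}(2-2\cos t)^m\ge0$. The number $c=\int_0^\infty\phi(t)\,dt/t$
is finite and positive, so
\begin{equation}\label{repro}
F=\frac1c\int_0^\infty\Pi_\eps*G_\eps\,\frac{d\eps}\eps .
\end{equation}
The integral converges absolutely in the supremum norm, because
$\widehat F\in L^1$.

Let $H_\eps=(\Pi_\eps*|G_\eps|^2)^{1/2}$, and let $N_\eps$ be the
corresponding square bracket in Proposition~\ref{poisson}. Since
$\|\Pi_\eps\|_1=1$, $q\ge2$ and $\Pi_\eps\le1/\eps$,
\begin{equation}\label{H}
\|H_\eps\|_q\le\|G_\eps\|_q,\qquad
\|H_\eps\|_\infty\le\eps^{-1/2}\|G_\eps\|_2 .
\end{equation}
For $\eps>\eps_0$ we use only \eqref{Abound} and \eqref{H}, which give
\[
N_\eps\le(C_0+1)\|H_\eps\|_\infty\le C\eps^{-1/2}\|F\|_2
\le C\eps^{-1/2}\|F\|_q .
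\]
For $\eps\le\eps_0$ the function $G_\eps$ is supported in
$[b_1+\gamma/4,b_2-\gamma/4]$. Hence $\|G_\eps\|_2\le C\|G_\eps\|_q$. Also
$H_\eps\le C\|G_\eps\|_2$ outside $J$, because
$\Pi_\eps(\lambda)\le1/|\lambda|$. We apply \eqref{ST} to $\chi_JH_\eps$ and
\eqref{Abound} to the rest of $H_\eps$, and obtain
\[
N_\eps\le C\|H_\eps\|_q+C_0\sup_{\R\setminus J}H_\eps+\eps\|H_\eps\|_\infty
\le C\|G_\eps\|_q .
\]
By \eqref{repro} and Proposition~\ref{poisson},
\[
\|F(A)A\|_{p\to p}
\le C\int_0^\infty\Big(1+\frac1\eps\Big)^{n\sigma_p}N_\eps\,\frac{d\eps}\eps,
\]
and the two bounds for $N_\eps$ give \eqref{besov}.

For general $F$, let $F_k$ be the convolution of $F$ with a smooth probability
density supported in $[-1/k,1/k]$. For large $k$ the estimate \eqref{besov}
applies to $F_k$, and its right-hand side is no larger for $F_k$ than for $F$.
Moreover $F_k\to F$ in $L^q$, uniformly if $q=\infty$. By \eqref{ST},
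$F_k(A)Af\to F(A)Af$ in $L^2$ for each $f\in\D$. Fatou's lemma, along a
subsequence converging almost everywhere, yields \eqref{besov} for $F$.
\end{proof}

\section{Applications}

\subsection{Generators of semigroups}

\begin{coro}\label{semigroup}
Let $L\ge0$ be self-adjoint, $1\le p<2$ and $a>\max(1,n/2)$. Suppose that for
each $t>0$ the operator $e^{-tL}$ satisfies \eqref{PVE} for some
$\tau=\tau(t)$, with a constant independent of $t$. If $s>n\sigma_p$ and
$\supp F\subset[-1,1]$, then
\[
\sup_{t>0}\|F(tL)\|_{p\to p}\le C\|F\|_{W^{s,\infty}}.
\]
\end{coro}

\begin{proof}
With $A=e^{-tL}$ and $G$ as in the proof of Theorem~\ref{thA}, we have
$F(tL)=G(A)A$. For $n\sigma_p<s'<s$ we have
$\|G\|_{W^{s',\infty}}\le C\|F\|_{W^{s,\infty}}$, so Remark~\ref{qinfty}
applies.
\end{proof}

\subsection{Fractional Schr\"odinger operators}
Let $L=(-\Delta+W_1)^\alpha+W_2$ on $\R^n$, where $0<\alpha\le1$ and the
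potentials are non-negative and locally integrable. The kernel of $e^{-tL}$ is
bounded by
\[
Ct^{-n/(2\alpha)}\big(1+t^{-1/(2\alpha)}|x-y|\big)^{-n-2\alpha};
\]
see \cite[Section 5.3]{COSY}. This gives \eqref{PVE} with $p=1$, $a=2\alpha$
and $\tau=t^{1/(2\alpha)}$. With this value of $a$, the condition $a>[n/2]+1$
holds only when $n=1$ and $\alpha>1/2$. Corollary~\ref{semigroup} also covers
$n=2$ with $\alpha>1/2$, and $n=3$ with $\alpha>3/4$. In all these cases
$\sup_{t>0}\|F(tL)\|_{1\to1}\le C\|F\|_{W^{s,\infty}}$ for $s>n/2$ and
$\supp F\subset[-1,1]$.

\end{document}
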